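\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{\bf The parameters of the double-error-correcting uniformly packed codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
A double-error-correcting code is uniformly packed if it is completely regular with covering radius $3$. The parameters of these codes are classified over all alphabets of prime power size $q$, with no linearity assumption. There are no such codes for $q\ge5$. For $q=3$, only the parameters of the extended Golay code occur. For $q=4$, they belong to a single family, which starts with the punctured dodecacode. For $q=2$, the intersection array is of one of the two Kasami types, with six possible exceptions. In addition, distance-regular graphs with the Kasami-type array $\{q^4-1,q^4-q,1;1,q,q^4-1\}$ are constructed for infinitely many odd $q$.
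\end{abstract}

\section{Introduction}\label{s:intro}
Completely regular codes were introduced by Delsarte \cite{Del} as a generalization of perfect codes. They are a standard source of designs and of distance-regular graphs \cite{BCN,BRZ}. Those of covering radius $3$ include the Kasami codes \cite[\S\,11.2]{BCN}, whose intersection arrays have the forms
\begin{gather}
\{N-1,\,N-\mu,\,N-\tfrac N\mu+1;\ 1,\,\mu,\,\tfrac N\mu-1\},\label{eq:type1}\\
\{N-1,\,N-\mu,\,1;\ 1,\,\mu,\,N-1\}.\label{eq:type2}
\end{gather}
Shi, Krotov, and Sol\'e \cite{SKS} obtained many further codes of type \eqref{eq:type2}, over all fields of characteristic $2$. These correct only one error. It is natural to ask which completely regular codes of covering radius $3$ correct two. These are the double-error-correcting \emph{uniformly packed} codes, studied since the 1970s \cite{SZZ,BZZ,GvT}.

In this paper we show that, over any alphabet of prime power size, the parameters of such a code appear in Table~\ref{t:main} (Theorem~\ref{th:main}). The code is not assumed to be linear or additive. All entries of the table were known to be feasible; what is new is that there are no others. The existence of a code remains open for length $70$, where a linear code is impossible \cite{Cal}, and for the quaternary family beyond its first member, which was found in \cite{SKS19}.

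\begin{table*}[t]
\caption{Completely regular codes with covering radius $3$ and minimum distance at least $5$}\label{t:main}
\centering
\begin{tabular}{clll}
\hline
$q$&length $n$&intersection array&example\\ \hline
2&$2^{2m+1}-1$, $m\ge1$&$\{n,n-1,(n+3)/2;\,1,2,(n-1)/2\}$&Kasami (BCH) code\\
2&$4^m-1$, $m\ge2$&$\{n,n-1,1;\,1,2,n\}$&Preparata code\\
2&6&$\{6,5,4;\,1,2,6\}$&repetition code\\
2&11&$\{11,10,3;\,1,2,9\}$&punctured Hadamard code\\
2&21&$\{21,20,16;\,1,2,12\}$&twice punctured Golay code\\
2&22&$\{22,21,20;\,1,2,6\}$&punctured Golay code\\
2&23&$\{23,22,21;\,1,2,3\}$&Golay code\\
2&70&$\{70,69,20;\,1,2,30\}$&none known\\
3&12&$\{24,22,20;\,1,2,12\}$&extended ternary Golay code\\
4&$(2^{2m+1}+1)/3$, $m\ge2$&$\{3n,3n-3,4^m-1;\,1,2,4^m-1\}$&punctured dodecacode ($m=2$)\\ \hline
\end{tabular}
\end{table*}

The corresponding result for perfect codes is the theorem of Tiet\"av\"ainen \cite{Tie} and Zinoviev and Leontiev \cite{ZL}. Van Tilborg \cite{vT} excluded nontrivial uniformly packed codes correcting four or more errors, and settled the binary codes correcting three. The work closest to ours is that of Calderbank and Goethals \cite{CG}. They found divisibility conditions on the dual weights of uniformly packed codes, and determined the possible parameters of the \emph{binary linear} double-error-correcting ones. Our starting point, Lemma~\ref{l:div}, is a condition of their kind. The main task is to solve the resulting Diophantine problem for all $q$ at once. We attach to the code a positive integer $K$, show that $K\le9$ outside a few small cases, and compare this with congruences modulo the spacing of the eigenvalues.

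We also give a short construction of distance-regular graphs with the array \eqref{eq:type2}, $N=q^4$ and $\mu=q$, for infinitely many odd $q$ (Theorem~\ref{th:cover}). To our knowledge, these parameters are new.

Section~\ref{s:def} fixes the notation, and Section~\ref{s:restr} derives the general restrictions. Sections~\ref{s:equal} and~\ref{s:unequal} treat equally and unequally spaced dual weights, and Section~\ref{s:class} assembles the classification. Section~\ref{s:odd} contains the new graphs, and Section~\ref{s:concl} lists the questions that remain.

\section{Definitions and notation}\label{s:def}
\subsection{Graphs}
Throughout, $q$ is a power of a prime $p$. The \emph{Hamming graph} $H(n,q)$ has as vertices the words of length $n$ over $q$ symbols, adjacent when they differ in one position. Its adjacency matrix $A$ has the eigenvalues $n(q-1)-qw$, $0\le w\le n$. The entries of the corresponding orthogonal projections $E_w$ are integers (values of Krawtchouk polynomials) divided by $q^n$ \cite{Del}.

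\subsection{Completely regular codes}
Let $C$ be a set of vertices of a connected regular graph, and let $C_i$ be the set of vertices at distance $i$ from $C$. The largest $i$ with $C_i\neq\emptyset$ is the \emph{covering radius} $\rho$. We call $C$ \emph{completely regular}, with \emph{intersection array} $\{b_0,\dots,b_{\rho-1};c_1,\dots,c_\rho\}$, if every vertex of $C_i$ has $c_i$ neighbors in $C_{i-1}$ and $b_i$ neighbors in $C_{i+1}$. A graph is \emph{distance-regular} if all its singletons are completely regular with the same array.

For a completely regular code in $H(n,q)$, the functions constant on each $C_i$ form an $A$-invariant space. On this space $A$ is tridiagonal, with distinct eigenvalues $n(q-1)-qw_i$, where $0=w_0<w_1<\dots<w_\rho$. The integers $w_1,\dots,w_\rho$ are the \emph{dual weights}. If $C$ is linear, they are the nonzero weights of $C^\perp$.

\subsection{Standing notation}
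In Sections~\ref{s:restr}--\ref{s:unequal}, $C$ is a completely regular code in $H(n,q)$ with $|C|\ge2$, minimum distance at least $5$, and $\rho=3$. Thus $n\ge5$. We put
\begin{gather*}
N=n(q-1)+1,\qquad M=(n-1)(q-1)=N-q,\\
\kappa=q-2,\qquad c=2c_3,\qquad x_i=N-qw_i .
\end{gather*}
The \emph{$p$-part} of a positive integer $k$ is the largest power of $p$ dividing it, and $k'$ denotes $k$ divided by its $p$-part. The letter $\eps$ stands for $\pm1$.

\section{Restrictions on the dual weights}\label{s:restr}

\begin{lemma}\label{l:array}
We have $b_0=N-1$, $b_1=M$, $c_1=1$, $c_2=2$, and $0<b_2\le M-q+1$. Moreover, $c$ is a positive multiple of $6$, with $c\le2N-2$ and $c\le 2n\lfloor(n-1)/2\rfloor$.
\end{lemma}
\begin{proof}
The first sentence holds because a word is within distance $2$ of at most one codeword. Now suppose, after renaming symbols, that the zero word is in $C_3$. The supports of two codewords of weight $3$ share at most one position, and the two codewords differ there. Hence $c_3$ is three times the number of such codewords, and a position lies in at most $\lfloor(n-1)/2\rfloor$ of their supports. Finally, $c_3$ is at most the degree $N-1$.
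\end{proof}

The next lemma is in the spirit of \cite{CG}. We prove it in the form that we need.

\begin{lemma}\label{l:div}
The number $(w_1w_2w_3)'$ divides $c$. Furthermore,
$$w_2-w_1=rg,\qquad w_3-w_2=sg,$$
where $g\ge1$ is a power of $p$, and either $r=s=1$, or $p=3$ and $\{r,s\}=\{1,2\}$.
\end{lemma}
\begin{proof}
Let $R=\Z[1/p]$, let $\chi_i$ be the characteristic function of $C_i$, and let $\Lambda$ be the $R$-module with basis $\chi_0,\dots,\chi_3$. Each $E_w$ is a polynomial in $A$ and has entries in $R$, so it preserves $\Lambda$. Hence $\Lambda$ is the direct sum of the rank-one modules $E_{w_i}\Lambda$. Since $R$ is a principal ideal domain, $\Lambda$ has a basis of eigenvectors $f_0,\dots,f_3$, where $f_0$ is the all-one function.

Put $\Delta=(w_2-w_1)(w_3-w_2)(w_3-w_1)$ and consider the quadruples
$$(\chi_0,A\chi_0,A^2\chi_0,f_0),\qquad(\chi_0,A\chi_0,A^2\chi_0,A^3\chi_0).$$
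In the basis $(\chi_i)$ they are triangular, with determinants $2$ and $2c$. In the basis $(f_i)$, the Vandermonde formula shows that their determinants are multiples in $R$ of $\Delta$ and of $w_1w_2w_3\Delta$, respectively. As $\Delta$ is even, $\Delta/2$ is a power of $p$, and then $(w_1w_2w_3)'$ divides $c$.

Write $\Delta=g^3rs(r+s)$, where $g$ is the greatest common divisor of the two gaps. Then $g$ is a power of $p$. The pairwise coprime numbers $r$, $s$, $r+s$ have product twice a power of $p$. So they are $1,1,2$, or $p=3$ and they are $1,2,3$ in some order.
\end{proof}

From now on we write
$$T=qg,\quad x=x_2,\quad u_i=w_i/g,\quad u=u_2,\quad \bar u=u+\tfrac{s-r}3 .$$
Then $x_1=x+rT$, $x_3=x-sT$, and
\begin{equation}\label{eq:M}
M=Tu+x-q .
\end{equation}
Let $S_1=x_1+x_2+x_3$, $S_2=x_1x_2+x_1x_3+x_2x_3$, and
$$t=S_1-\kappa=3x+(r-s)T-\kappa .$$

\begin{lemma}\label{l:real}
The following relations hold:
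\begin{gather}
Mt=x(x+rT)(sT-x),\label{eq:main}\\
2b_2=\kappa t-M-S_2,\qquad c=3M+S_2-qS_1+q^2,\label{eq:bc}\\
\kappa-rT<2x<\kappa+sT,\label{eq:range}\\
c<2Tu_3,\qquad T^2+c\le6T\bar u+q^2-6q.\label{eq:ineq}
\end{gather}
The numbers $x$, $t$, and $2x+(r-s)T-\kappa$ are all positive, all negative, or all zero.
\end{lemma}
\begin{proof}
Take an eigenfunction for $w_i$, $i\ge1$, with values $y_0,\dots,y_3$ on $C_0,\dots,C_3$. Then $(y_0-y_1,y_1-y_2,y_2-y_3)^{\mathrm T}$ is an eigenvector, with eigenvalue $x_i$, of
$$J=\begin{pmatrix}0&M&0\\1&\kappa&b_2\\0&2&N-b_2-c_3\end{pmatrix}.$$
The trace gives $t=N-b_2-c_3$. With $P(z)=z^2-\kappa z-M$, we get
$$G(z):=\prod_{i=1}^3(z-x_i)=(z-t)P(z)-2b_2z .$$
Comparing coefficients yields \eqref{eq:main} and \eqref{eq:bc}.

Let $\zeta_-<0<\zeta_+$ be the zeros of $P$. Since $G(\zeta_-)>0>G(\zeta_+)$, we have $x_3<\zeta_-<x_2<\zeta_+<x_1$. Hence $x_2+x_3<\kappa<x_1+x_2$, which is \eqref{eq:range}. As $x_1x_3<0$, equation \eqref{eq:main} shows that $x$ has the sign of $t$. So does $x_1+x_3-\kappa$, because
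$$\prod_{i<j}(x_i+x_j-\kappa)=G(t)=-2b_2t .$$
Also $x_3<0$ gives $c<2N<2Tu_3$.

The matrix $J$ is diagonally similar to a symmetric one. So there is a random variable $Z$ with values in $\{x_1,x_2,x_3\}$ and moments $(J^k)_{11}$. For $k=1,2,4$ these are $0$, $M$, and $M(M+\kappa^2+2b_2)$. If $\tilde Z$ is an independent copy, then $(Z-\tilde Z)^4\ge T^2(Z-\tilde Z)^2$. Taking expectations, we find $T^2\le4M+\kappa^2+2b_2$. It remains to substitute $2b_2=2N-2t-c$ and $S_1=3N-3T\bar u$.
\end{proof}

\begin{lemma}\label{l:int}
The numbers $u_1,u_2,u_3$ are integers.
\end{lemma}
\begin{proof}
Otherwise $w_1,w_2,w_3$ have the same $p$-part $h\le g/p$. By Lemma~\ref{l:div} and \eqref{eq:ineq},
$$X:=\frac{w_1}h\cdot\frac{w_2}h<\frac{2T}p\cdot\frac{c'}c,\qquad T(1-g^{-2})<6\bar u .$$
If $p\ge5$, then $25\le T<25u/4$, and $X\ge25u(u-1)>T$ is a contradiction.

If $p=3$, then $3u\le X<2T/9<(3u+1)/2$, contrary to $u>1$.

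If $p=2$, then $4u(u-1)\le X<T/2<4u$. Thus $u<2$ and $T\le8$. Now $X<4$ forces $w_1=h$, $w_2=3h$, $u=3/2$, and $T=8$. Then $q\in\{2,4\}$, and \eqref{eq:ineq} gives $c\le0$.
\end{proof}

By \eqref{eq:M}, we now have $M\equiv x-q\pmod T$. So \eqref{eq:main} and \eqref{eq:bc} give
\begin{gather}
\Phi(x):=x(x+1)(x+2)-q(4x+2-q)\equiv0\ \ (\mathrm{mod}\ T),\label{eq:phi}\\
c\equiv3(x-q)(x+1)+q^2\pmod T.\label{eq:psi}
\end{gather}

\begin{lemma}\label{l:g1}
We have $g>1$.
\end{lemma}
\begin{proof}
Let $T=q$. Then $q$ divides $x(x+1)(x+2)$.

Suppose that $r=s=1$. If $q=2$, then $x=0$ and $3M=c\le2M+2$, contrary to $n\ge5$. If $q>2$, then $\kappa/2<x\le\kappa$ by Lemma~\ref{l:real}, so $x=\kappa$ or $x=q/2$. In the latter case \eqref{eq:main} shows that $q-1$ divides $3$, so $q=4$ and again $x=\kappa$. But for $x=\kappa$, \eqref{eq:main} gives $n=3$.

Suppose that $r\ne s$, so $q$ is odd. Lemma~\ref{l:real} leaves
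$$(r,s,x)=(1,2,q),\quad(2,1,q-2),\quad(2,1,-2).$$
In the first case $M=2q^3/(q+2)$ is not an integer. In the second, $M<2(q-1)$. In the third, $n=q+3$ is even and $c=n(n-1)$, contrary to Lemma~\ref{l:array}.
\end{proof}

\begin{lemma}\label{l:cong}
Let $q\ge3$. Put $\ell=\min(g,q)$ if $p$ is odd, and $\ell=\min(g/2,q)$ if $p=2$. Then $x\equiv-j\pmod q$ for some $j\in\{0,1,2\}$, and modulo $q\ell$,
$$(x,c)\equiv\begin{cases}(q,\ 0)&\text{if }j=0,\\(2q-1,\ -6q)&\text{if }j=1,\\(-3q-2,\ 6+30q)&\text{if }j=2.\end{cases}$$
\end{lemma}
\begin{proof}
By \eqref{eq:phi}, $x(x+1)(x+2)$ is divisible by $q$, and by $2q$ if $p=2$. Hence $x=iq-j$ with $j\in\{0,1,2\}$. The number $\Phi(x)/q$, a multiple of $g$, equals
\begin{align*}
2(i-1)+q(3i^2-4i+1)+i^3q^2&\quad(j=0),\\
2-i+q(1-4i)+i^3q^2&\quad(j=1),\\
2(i+3)+q(1-4i-3i^2)+i^3q^2&\quad(j=2).
\end{align*}
So $i\equiv1,2,-3\pmod\ell$, respectively. (For $p=2$, $g\ge4$, and $j\ne1$, note that $i$ is odd, so the coefficient of $q$ is even.) Modulo $q^2$, the right side of \eqref{eq:psi} is $3(i-1)q$, $-3iq$, and $6+(3-9i)q$, respectively.
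\end{proof}

Among $u_1,u_2,u_3$, choose one with the largest $p$-part. Call it $v$, call its $p$-part $U$, and put
$$\alpha=v/U,\qquad K=\frac{cv}{u_1u_2u_3}.$$

\begin{lemma}\label{l:K}
The number $K$ is a positive integer divisible by $\alpha$.
\end{lemma}
\begin{proof}
The gaps between the $u_i$ are $r$ and $s$. Hence the $p$-part of $u_1u_2u_3/v$ is $1$, or equals $p$ with $p\le3$. Since $6\mid c$, Lemma~\ref{l:div} shows that $\alpha u_1u_2u_3/v$ divides $c$.
\end{proof}

\section{Equally spaced dual weights}\label{s:equal}
In this section $r=s=1$, so $|2x-\kappa|<T$. By Lemma~\ref{l:real}, $x=0$ is possible only for $q=2$. There are two positions for $v$:
\begin{align*}
&\text{\emph{middle}:}&&u=v,&&c=K(v^2-1);\\
&\text{\emph{end}:}&&u=v+\eps,&&c=K(v+\eps)(v+2\eps).
\end{align*}

\begin{lemma}\label{l:bound}
Let $x\ne0$.
\begin{itemize}
\item[\rm(i)] Either $x>\kappa/2$ or $x\le-\kappa$.
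\item[\rm(ii)] If $g=2$, then $q\le4$. If $g=4$, then $q\le16$.
\item[\rm(iii)] If $T\ge81$, then $K\le9$, with $K\ne9$ for $p\le3$, and
\begin{equation}\label{eq:v}
2T/9\le v<2T/K+3 .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Put $D=M/x-x+\kappa$. From \eqref{eq:main} and \eqref{eq:bc},
\begin{equation}\label{eq:D}
2b_2=(2x-\kappa)D,\qquad4M+\kappa^2-T^2=(x+\kappa)D .
\end{equation}

(i) By Lemmas~\ref{l:real} and~\ref{l:cong}, we need only exclude $x=-1$ with $\kappa\ge2$, and $x=-2$ with $\kappa\ge3$. We use $b_2\le M-\kappa-1$ and $M\ge4\kappa+4$. For $x=-1$, \eqref{eq:D} reads $2b_2=(\kappa+2)(M-\kappa-1)$, which is too large. For $x=-2$, it gives $\kappa M\le2\kappa^2+8\kappa+12$. Hence $\kappa=3$, $M=16$, and $T^2=76$, which is absurd.

(ii) Let $q\ge8$. By \eqref{eq:main}, $q-1$ divides $x(g^2-x^2)$. If $g=2$, then (i) and \eqref{eq:phi} leave $x\in\{q-2,q\}$, so $q-1$ divides $3$. If $g=4$, they leave $x\in\{\pm q,\,2q-1,\,\pm q-2\}$, so $q-1$ divides $15$ or $21$.

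(iii) By (i) and \eqref{eq:D}, $T^2\le4M+\kappa^2$. With \eqref{eq:M} and $2x<T+\kappa$, this becomes
$$T(1-g^{-2})<4u+2-6/g .$$
By (ii), $g=3$ or $g\ge5$. Since $u$ is an integer, in both cases $u\ge2T/9+1$. Next,
$$K(u+1)(u-2)<Ku(u-1)\le c<2T(u+1),$$
so $K(u-2)<2T$. This proves $K\le9$ and \eqref{eq:v}. If $K=9$ and $p\le3$, then no fraction $v/T=\alpha/p^k$ with $\alpha\mid9$ satisfies \eqref{eq:v}.
\end{proof}

\subsection{Binary codes}
\begin{proposition}\label{p:bin}
If $q=2$, then the parameters of $C$ are in Table~\ref{t:main}.
\end{proposition}
\begin{proof}
(i) \emph{Let $x=0$.} Then $N=Tu$, $2b_2=T^2-M$, and
\begin{equation}\label{eq:x0}
c+2=T(3u-T)\le9u^2/4 .
\end{equation}
In particular $c\equiv2\pmod4$. Also $u\le T<3u$, because $0<c\le2N-2$.

If $u$ is even, then $c=K(u^2-1)$ with $K\equiv2\pmod 4$, and \eqref{eq:x0} forces $K=2$. Thus $(T-u)(T-2u)=0$, and we get the two infinite binary families. If $u=3$, then $T\in\{4,8\}$, and we get $n=11$ and $n=23$.

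If $u\ge5$ is odd, then $K$ is odd, and \eqref{eq:x0} forces $K=1$. So $v=u-\eps$ is a power of $2$, and $T\in\{v,2v\}$. Now \eqref{eq:x0} reads $v^2=4$ or $v^2+3\eps v=4$, contrary to $u\ge5$.

(ii) \emph{Let $x\ne0$.} Then $3M=T^2-x^2$, $c=2(x-1)(x-2)$, and
\begin{equation}\label{eq:quad}
x^2+3x-6=T(T-3u),\qquad|x|<T/2 .
\end{equation}
For $T\le16$, the solutions are $(T,x)=(4,-1)$, $(8,-1)$, $(8,-2)$, $(16,7)$. They give $n=6,22,21,70$. For $T=32$ and $T=64$, we find $x\in\{7,-10\}$, with $u=10$ and $u=21$, respectively. Then $(u^3-u)'>c$, contrary to Lemma~\ref{l:div}.

Let $T\ge128$. The left side of the equation in \eqref{eq:quad} is at least $-8$, so $u\le T/3$. By Lemma~\ref{l:bound}(iii), $v=T/4$ or $v=5T/16$. In the second case $K=5$ and $c\ge5T^2/16$, whereas
$$c=2T(T-3u)-12x+16\le T^2/8+13T .$$
So $u=T/4+i$ with $|i|\le1$, and \eqref{eq:quad} becomes
$$(2x+3)^2-(T-6i)^2=33-36i^2 .$$
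This implies $T-6i\le16$, a contradiction.
\end{proof}

\subsection{Nonbinary codes}
\begin{proposition}\label{p:equal}
If $q\ge3$ and $r=s=1$, then the parameters of $C$ are in one of the last two rows of Table~\ref{t:main}.
\end{proposition}
\begin{proof}
If $(q,T,x)=(3,9,-2)$, then \eqref{eq:main} and \eqref{eq:bc} give the ternary row. If $(q,x)=(4,2)$, they give $M=c=2b_2=T^2/2-2$, which is the quaternary row with $T=2^{m+1}$. We exclude everything else in four steps.

\begin{table}[t]
\caption{Candidates with $r=s=1$, $q\ge3$, $T\le64$}\label{t:equal}
\centering
\begin{tabular}{ll|ll}
\hline
$(q,T)$&$x$&$(q,T)$&$x$\\ \hline
$(3,9)$&$-2,3$&$(4,16)$&$-6,-4,2,4,7$\\
$(3,27)$&$-4,-2,3$&$(4,32)$&$-14,-12,-9,2,4$\\
$(9,27)$&$9$&$(4,64)$&$-30,-28,2,4,23$\\
$(5,25)$&$5,8,9$&$(8,32)$&$-10,-8,6,8,15$\\
$(7,49)$&$7,13,26$&$(8,64)$&$-26,-24,6,8,15$\\
$(4,8)$&$-2,2,4$&$(16,64)$&$-18,-16,14,16,31$\\ \hline
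\end{tabular}
\end{table}

(i) \emph{Let $T\le64$.} Table~\ref{t:equal} lists all solutions of \eqref{eq:phi} allowed by \eqref{eq:range} and Lemma~\ref{l:bound}(i),(ii). For each, we compute $M$ from \eqref{eq:main} and $u$ from \eqref{eq:M}. Apart from the cases already mentioned, $n$ and $u$ are both integers only when $(q,T,x;u,c)$ is one of
\begin{gather*}
(3,27,3;\,10,90),\qquad(4,16,4;\,6,48),\\
(5,25,9;\,8,120),\qquad(8,64,8;\,28,1344).
\end{gather*}
In each of these, $(u^3-u)'>c$, contrary to Lemma~\ref{l:div}.

Since $g>1$, we may now assume that $T\ge81$. Then $v\ge18>\alpha$, so $p\mid v$. We use Lemma~\ref{l:cong} throughout.

(ii) \emph{Let $p\ge5$.} Here $K$ and $c$ have the same $p$-part. If $j\ne2$, then $q\mid K$, so $K=p$ and $\alpha=1$. But \eqref{eq:v} gives $T/5<v<T$, which no power of $p$ satisfies. Hence $j=2$ and $c\equiv6+30q\pmod{q\ell}$.

In the middle position, $K+6\equiv-30q\pmod{p^2}$. As $7\le K+6\le15$, this needs $q=p\in\{5,7,11,13\}$. The residues of $-30p$ are then $0,35,33,117$, and none is in the range.

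In the end position, $K\equiv3\pmod p$, so $K=3$ or $(p,K)=(5,8)$. In the latter case no fraction $\alpha/5^k$ with $\alpha\mid8$ satisfies \eqref{eq:v}. Thus $K=3$, and \eqref{eq:v} gives $v=3T/p$ with $p\le13$. Hence
\begin{equation}\label{eq:27}
c\equiv6+27\eps T/p\pmod T ,
\end{equation}
and so $27\eps g/p\equiv30\pmod\ell$. For $p\in\{7,11,13\}$ this fails modulo $p$. For $p=5$ and $q\ge25$ it fails modulo $\min(g,25)$. For $q=5$, the root of $\Phi$ with $j=2$ is simple modulo $5$ and lifts to $408$ modulo $625$. By \eqref{eq:psi}, $c\equiv131$ modulo $\min(T,625)$, which contradicts \eqref{eq:27}.

(iii) \emph{Let $p=3$.} Now $3\mid K$. By Lemma~\ref{l:bound}(iii), $(K,v)$ is $(3,T/3)$, $(6,T/3)$, or $(6,2T/9)$. In each case $c\equiv-K$ or $2K$ modulo $T$, that is,
\begin{equation}\label{eq:four}
c\equiv-6,\ -3,\ 6,\text{ or }12\pmod T .
\end{equation}
If $q\ge9$, then $c\equiv0$ or $6$ modulo $27$. Hence $c\equiv6\pmod T$, $j=2$, and $\ell\mid30$. This means that $g=3$ and $x\equiv-2\pmod T$, contrary to Lemma~\ref{l:bound}(i).

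If $q=3$, the three roots of $\Phi$ modulo $3$ are simple. Lifting them, we obtain, modulo $\min(T,243)$,
\begin{equation}\label{eq:q3}
(x,c)\equiv(30,90),\ (-58,-9),\text{ or }(25,24).
\end{equation}
This contradicts \eqref{eq:four} modulo $81$.

(iv) \emph{Let $p=2$.} Then $T\ge128$, $g\ge8$, and $\ell\ge4$.

Suppose that $j\ne2$. Then $2q\mid c$, so $q\mid K$. Hence $q,K\in\{4,8\}$ and $v\in\{T/4,T/2\}$. It follows that $c\equiv\pm8$ or $16$ modulo $128$. For $q=4$, however, \eqref{eq:phi} gives $x\equiv23$ or $36$ modulo $64$, and so $c\equiv40$ or $48$ modulo $64$. For $q=8$, it gives $x\equiv8\pmod{64}$ or $x\equiv79\pmod{128}$, and so $64\mid c$ or $c\equiv80\pmod{128}$. Therefore $j=2$.

If $q=4$, then $\Phi(x)=(x-2)(x^2+5x-4)$, and the second factor is twice an odd number. So $x=2$ or $x=2-T/2$. In the latter case $t=4-3T/2$, so $3x\equiv2$ and $3T\equiv8$ modulo $t$. Multiplying \eqref{eq:main} by $27$, we get $t\mid120$, which is false.

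Let $q\ge8$, so that $c\equiv6\pmod{16}$. From $\alpha\le7$ and \eqref{eq:v} we get $U\ge T/16\ge8$. The middle position would give $K\equiv10\pmod{16}$. So we are in the end position, and $K\equiv3\pmod4$. If $K=7$, then $v=T/4$ and $c\equiv14\pmod{16}$. Thus $K=3$ and $v\in\{T/4,3T/8,T/2\}$.

The $2$-part of $c-6=3v(v+3\eps)$ is $U$, and by Lemma~\ref{l:cong} it is $2q$. Hence $(g,v)=(8,2q)$ or $(16,6q)$. In both cases $q\ell=T/2$, so $x=-3q-2$ or $x=T/2-3q-2$. Modulo $q-1$, the number $M=T(v+\eps)+x-q$ is then one of
$$2,\ 6,\ 18,\ 22,\ 74,\ 82,\ 106,\ 114 .$$
None of these is divisible by $q-1$, a contradiction.
\end{proof}

\section{Unequally spaced dual weights}\label{s:unequal}
\begin{proposition}\label{p:unequal}
The case $r\ne s$ does not occur.
\end{proposition}
\begin{proof}
Here $p=3$ and $g\ge3$. By Lemma~\ref{l:real}, $2x$ lies in
\begin{equation}\label{eq:int}
\begin{aligned}
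&(\kappa-2T,\kappa-T)\cup(0,\kappa+T)&&\text{if }(r,s)=(2,1),\\
&(\kappa-T,0)\cup(\kappa+T,\kappa+2T)&&\text{if }(r,s)=(1,2).
\end{aligned}
\end{equation}
The first three steps reduce the problem to a finite list.

(i) \emph{If $g=3$, then $q\le9$.} Indeed, Lemma~\ref{l:cong} and \eqref{eq:int} give $x\in\{q,-2q\}$ for $r=2$, and $x\in\{3q-2,-2\}$ for $r=1$. By \eqref{eq:main}, $q-1$ divides $14$, $40$, $20$, or $16$, respectively.

In steps (ii) and (iii) we assume that $T\ge243$; by (i), $g\ge9$. Then \eqref{eq:ineq} gives $\frac{80}{81}T^2+c\le6T\bar u$. Consequently $u\ge40T/243\ge40$ and $c\le\frac{729}{80}\bar u^2$. Since $c\ge Ku(u-r)$, we obtain $K\le9$. Since $u(u-r)>(u+s)(u-3)$, we also obtain $K(u-3)<2T$. Thus
$$2T/13<v<2T/K+5 .$$
The lower bound shows that $U\ge T/27$ always, $U\ge T/9$ if $\alpha\le4$, and $U\ge T/3$ if $\alpha=1$. The upper bound then excludes $K=9$ and $\alpha=8$. We can write
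\begin{equation}\label{eq:L}
c=L+Kv(v+\delta),
\end{equation}
where $(L,|\delta|)$ is $(-2K,1)$, $(3K,4)$, or $(6K,5)$, according to the position of $v$. Recall that $9\nmid c/K$.

(ii) \emph{If $q=3$, then $j=2$ and $T\le2187$.} Suppose that $3\mid K$. Then $\alpha\le2$, $U\ge27$, and $c\equiv L\pmod{81}$ with $L\in\{-12,-6,9,18,36\}$. By \eqref{eq:q3}, $L=9$. Hence $K=3$, $U\ge81$, and $c\equiv9\pmod{243}$, contrary to \eqref{eq:q3}.

So $3\nmid K$ and $9\nmid c$. We are in the last case of \eqref{eq:q3}, where $j=2$. This root of $\Phi$ lifts to $-218$ modulo $2187$. If $T>2187$, then $U\ge243$, so $L=24$. Thus $K\in\{4,8\}$, $\alpha\le4$, $U\ge729$, and $c\equiv24\pmod{729}$. But \eqref{eq:psi} gives $c\equiv267\pmod{729}$.

(iii) \emph{If $q\ge9$, then $j=2$ and $(q,T)=(9,243)$.} If $j\ne2$, then $27\mid c$, so $K=9$, which was excluded. Hence $j=2$.

If $g=9$, then \eqref{eq:int} gives $r=1$ and $x\in\{-3q-2,\,6q-2\}$. In the first case, \eqref{eq:main} implies $(q-1)\mid460$. In the second, $t=4(2q-1)$, and \eqref{eq:main} implies $(2q-1)\mid44$. Both are false, so $g\ge27$.

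Suppose that $T>243$. Then $U\ge27$ and $L\equiv c\equiv6\pmod{27}$, so $L=6$ and $K\le2$. Comparing the $3$-parts of $c-6$ in \eqref{eq:L} and in Lemma~\ref{l:cong}, we find $U=3q$. Now $v>2T/13$ forces $g=27$, $v=6q$, $K=2$, and $\delta=4\eps$. Since $q\ge27$, Lemma~\ref{l:cong} gives $48\eps\equiv30\pmod{27}$, which is false.

\begin{table}[t]
\caption{Candidates with $r\ne s$}\label{t:unequal}
\centering
\begin{tabular}{lll}
\hline
$(q,T)$&$x$ for $(r,s)=(2,1)$&$x$ for $(r,s)=(1,2)$\\ \hline
$(3,9)$&$-6,3$&$-2,7$\\
$(3,27)$&$-24,3$&$-4,-2,23,25$\\
$(3,81)$&$-58,-56,-51,23,25,30$&none\\
$(9,27)$&$-18,9$&$-2,25$\\
$(9,81)$&$-72,-64,9,17$&$-29,52$\\ \hline
$(3,243)$&$-218,25$&none\\
$(3,729)$&none&$-218,511$\\
$(3,2187)$&none&$-218,1969$\\
$(9,243)$&$-191,52$&none\\ \hline
\end{tabular}
\end{table}

(iv) Table~\ref{t:unequal} lists the solutions of \eqref{eq:phi} and \eqref{eq:int} for the remaining pairs $(q,T)$, with $j=2$ when $T\ge243$. Equation \eqref{eq:main} gives an integer $n$ in only three cases. For $(q,T,x)=(3,81,30)$ we get $c<0$. For $(3,9,-6)$ and $(3,9,7)$ we get
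$$(u_1,u_2,u_3;c)=(11,13,14;198),\quad(11,12,14;168).$$
Both violate Lemma~\ref{l:div}.
\end{proof}

\section{The classification}\label{s:class}
Lemma~\ref{l:div} and Propositions~\ref{p:bin}--\ref{p:unequal} together prove our main result.

\begin{theorem}\label{th:main}
Let $q$ be a prime power, and let $C$ be a completely regular code in $H(n,q)$ with at least two codewords, minimum distance at least $5$, and covering radius $3$. Then $q$, $n$, and the intersection array of $C$ appear in Table~\ref{t:main}. In particular, $q\le4$.
\end{theorem}

\begin{corollary}
If a linear code of length $n\ge5$ over $\F_q$ has exactly three nonzero weights and dual distance at least $5$, then $(q,n)$ appears in Table~\ref{t:main}.
\end{corollary}
\begin{proof}
By Delsarte's theorem \cite{Del} (see also \cite{BRZ}), a linear code whose dual has $k$ nonzero weights and whose minimum distance is at least $2k-1$ is completely regular with covering radius $k$. Apply this, with $k=3$, to the dual code.
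\end{proof}

\section{Kasami arrays in odd characteristic}\label{s:odd}
For a completely regular code in $H(n,q)$ of minimum distance at least $3$, the number $c_2$ is twice the number of codewords nearest to a word of $C_2$. So \eqref{eq:type2} with odd $\mu$ is never the array of such a code. It can still be the array of a distance-regular graph. The examples with odd $\mu$ that we know of have $\mu\ge\sqrt N$; see \cite{GH,KP}. We now reach $\mu=N^{1/4}$.

An \emph{ovoid} of the hyperbolic quadric $Q^+(7,q)$ is a set of $q^3+1$ pairwise nonorthogonal singular points. Ovoids exist if $q\not\equiv1\pmod3$ \cite{Kan}, and if $q$ is prime \cite{CKW}. The formula below is modeled on the characteristic $2$ constructions of de Caen, Mathon, and Moorhouse \cite{CMM} and of de Caen and Fon-Der-Flaass \cite{CF}. It glues together $q$ copies of a graph of Brouwer and Pasechnik \cite{BP}. The new ingredient is the ovoid.

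\begin{theorem}\label{th:cover}
If $Q^+(7,q)$ has an ovoid, in particular if $q$ is prime or $q\not\equiv1\pmod3$, then there is a distance-regular graph with intersection array
$$\{q^4-1,\ q^4-q,\ 1;\ 1,\ q,\ q^4-1\}.$$
\end{theorem}
\begin{proof}
Let $V=\F_q^3$, with the usual dot and cross products. Write the quadric as $yz=a\cdot b$ in coordinates $(y,a,b,z)$ with $a,b\in V$. We may assume that the ovoid contains $(0,0,0,1)$. Its other $q^3$ points have the form $(1,a,b,a\cdot b)$, and any two of them satisfy $(a_1-a_2)\cdot(b_1-b_2)\ne0$. So $b=\gamma(a)$ for a map $\gamma:V\to V$ with
\begin{equation}\label{eq:ovoid}
(a_1-a_2)\cdot(\gamma(a_1)-\gamma(a_2))\ne0\quad\text{for }a_1\ne a_2 .
\end{equation}
For $\xi=(a,i)$ and $\eta=(b,k)$ in $V\times\F_q$, define
$$F(\xi,\eta)=a\times b+(k-i)\big(\gamma(a)+\gamma(b)\big).$$
Then $F(\eta,\xi)=-F(\xi,\eta)$ and $F(\xi,\xi)=0$.

We claim that for distinct $\xi_1=(a_1,i_1)$ and $\xi_2=(a_2,i_2)$, the map $\eta\mapsto F(\xi_1,\eta)-F(\xi_2,\eta)$ takes every value in $V$ exactly $q$ times. Up to an additive constant, this map is
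$$(a_1-a_2)\times b+(i_2-i_1)\gamma(b)+k\big(\gamma(a_1)-\gamma(a_2)\big).$$
If $i_1\ne i_2$, it is injective in $b$ for each $k$: by \eqref{eq:ovoid}, the difference of its values at $b_1\ne b_2$ has nonzero dot product with $b_1-b_2$. If $i_1=i_2$, it is linear. Its image contains the plane $(a_1-a_2)^\perp$ and, by \eqref{eq:ovoid}, a vector outside that plane. The claim follows.

Take as vertices the pairs $(\xi,\omega)$ with $\omega\in V$, and join $(\xi,\omega)$ to $(\eta,\omega+F(\xi,\eta))$ for every $\eta\ne\xi$. The degree is $q^4-1$. Consider two vertices with $\xi_1\ne\xi_2$. The equation
$$\omega_1+F(\xi_1,\eta)=\omega_2+F(\xi_2,\eta)$$
has $q$ solutions $\eta$. Each of $\xi_1,\xi_2$ is a solution exactly when the two vertices are adjacent. So they have $q-2$ common neighbors if adjacent, and $q$ otherwise. Distinct vertices with the same $\xi$ have no common neighbor, and are at distance $3$. Finally, a vertex has exactly one neighbor with any other given first component. This gives $b_2=1$ and $c_3=q^4-1$.
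\end{proof}

\section{Conclusion and open problems}\label{s:concl}
Over alphabets of prime power size, the double-error-correcting uniformly packed codes have no parameters beyond the known feasible ones. Theorem~\ref{th:main} classifies parameters only, and it leaves two existence questions. Is there a nonlinear binary code of length $70$? Is there a quaternary code of length $(2^{2m+1}+1)/3$ for some $m\ge3$? The first open length is $43$. An additive code of this length would give a distance-regular graph with array $\{129,126,63;1,2,63\}$.

The assumption on $q$ is essential to our use of Lemma~\ref{l:div}. Without it, even perfect double-error-correcting codes have not been excluded \cite{Ben}. It would also be interesting to extend Theorem~\ref{th:cover} to $N=q^{2m}$ and $\mu=q$ for odd $q$ and $m\ge3$.

\end{document}
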